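\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.8in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vol}{\mathfrak{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iiD}{\int_0^T\!\!\int_D}
\renewcommand{\rho}{\varrho}
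\allowdisplaybreaks

\title[Homogenization of NSE with moving bodies]{Homogenization of the unsteady compressible Navier--Stokes equations with a cloud of moving rigid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a compressible viscous fluid in a three-dimensional domain that contains up to $\e^{-3}$ rigid bodies of size $\e^\alpha$. The bodies may move, cluster, and collide. We prove that weak solutions converge to a weak solution of the Navier--Stokes equations without bodies in two cases. If $\gamma>3$ and $\alpha>\max\{3,\frac{2\gamma-3}{\gamma-3}\}$, the masses of the bodies are arbitrary; this range was known for fixed, separated holes, and it is optimal for $\gamma\ge6$. If the bodies are free and have bounded density, every adiabatic exponent $\gamma>\frac32$ is allowed, provided $\alpha>\max\{3,\frac{5\gamma-3}{2\gamma-3}\}$. For incompressible fluids we obtain the optimal range $\alpha>3$, where earlier results admitted only logarithmically many bodies. The proofs rest on a restriction operator that is defined for every configuration of the bodies and depends on it in a Lipschitz way.
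\end{abstract}

\maketitle

\section{Introduction}

A basic question of homogenization in fluid mechanics is how many small obstacles a viscous flow can contain without being affected by them. For incompressible fluids and fixed obstacles, the answer goes back to L.~Tartar \cite{Tartar} and G.~Allaire \cite{Allaire}. Take $\e^{-3}$ regularly distributed holes of radius $\e^\alpha$. The limit is then Darcy's law if $\alpha<3$, Brinkman's law if $\alpha=3$, and the unchanged system if $\alpha>3$. The critical evolutionary case is due to E.~Feireisl, Y.~Namlyeyeva, and \v S.~Ne\v casov\'a \cite{FNN}.\\

For \emph{compressible} fluids with pressure $\rho^\gamma$, the case $\alpha=1$ was treated by N.~Masmoudi \cite{Masmoudi}. Tiny holes were studied in the steady case by L.~Diening, E.~Feireisl, and Y.~Lu \cite{DFL}, and in the evolutionary case for $\gamma>6$ by Y.~Lu and S.~Schwarzacher \cite{LS}. F.~Oschmann and M.~Pokorn\'y \cite{OP} reached the range
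\begin{equation}\label{condA}
\gamma>3,\qquad \alpha>\max\Big\{3,\frac{2\gamma-3}{\gamma-3}\Big\}.
\end{equation}
The same range appears in the recent work \cite{OW} on two-phase flows; see also \cite{CO} for hard sphere pressures. In all these papers the holes are fixed and separated by a distance of order $\e$. The physical exponents $\gamma\le\frac53$ are not covered by the evolutionary results for tiny holes.\\

In dusty gases and suspensions, the obstacles \emph{move}. Weak solutions for such systems exist globally in time by the work of E.~Feireisl \cite{F03,F03i}. They give no control of the distances between the bodies, so the methods for separated holes do not apply. A single small body in an incompressible fluid was considered in \cite{LT,HI}. E.~Feireisl, A.~Roy, and A.~Zarnescu \cite{FRZi} showed that $N$ bodies of size $r$ are negligible if $N$ grows at most like $\log(1/r)$. For compressible fluids, the results known to us concern one body. M.~Bravin and \v S.~Ne\v casov\'a \cite{BN} treated $\gamma\ge6$. Feireisl, Roy, and Zarnescu \cite{FRZc} treated a ball and $\gamma>\frac32$, under conditions on the density of the ball that allow it to be bounded if $\gamma>3$.\\

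Our aim is to remove both the immobility and the separation of the obstacles. We prove the following for $\e^{-3}$ bodies of size $\e^\alpha$.
\begin{itemize}
\item Under \eqref{condA}, the bodies are negligible whatever their positions and masses are.
\item Free bodies of bounded density are negligible for every $\gamma>\frac32$, in particular for the monatomic gas $\gamma=\frac53$, if
\begin{equation}\label{condB}
\gamma>\frac32,\qquad \alpha>\max\Big\{3,\frac{5\gamma-3}{2\gamma-3}\Big\}.
\end{equation}
\item In an incompressible fluid, the bodies are negligible for every $\alpha>3$. For bodies of comparable size, this replaces $N\lesssim\log(1/r)$ by $N\lesssim r^{-a}$ with any $a<1$, and $a=1$ is not admissible.
\end{itemize}

The main tool is a restriction operator in the sense of \cite{Tartar,Allaire} for arbitrary configurations. We sort the clusters of bodies by their size, so that the remaining obstacles at each scale block only a small part of all straight segments. The flux is then sent along the free segments. Averaging over the threshold in the definition of a cluster makes the operator Lipschitz in the positions. Several ingredients are borrowed. Averaging over segments is the idea behind Bogovski\u{\i}'s formula (see \cite{Galdi}), and averaging to avoid a small set is familiar from the deformation theorem \cite{FF}. Good and bad cubes are standard in percolation theory, and a hierarchy of clusters was used for fixed random holes by A.~Giunti and R.~H\"ofer \cite{GH}. Test functions that are constant near a body appear in \cite{FRZi,FRZc}. The compactness of the density follows \cite{Lions,FNP}.\\

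\paragraph{\textbf{Notation.}} Densities and velocities are extended by zero outside their domains. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $L^pL^q$ for $L^p(0,T;L^q(\R^3))$. The symbol $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\e$ and of the configuration of the bodies. By $\Delta^{-1}$ we denote the Newton potential on $\R^3$, and by $\varpi_\delta\ge0$ a standard mollifier supported in $B(0,\delta)$. For $q\ge\frac32$ we define $q_*\in[\frac65,6)$ by $\frac1{q_*}=\frac1q+\frac16$.\\

\paragraph{\textbf{Organization of the paper.}} Section~\ref{sec2} contains the model and the main result. The restriction operator is constructed in Section~\ref{sec:R}. In Section~\ref{sec:Bds} we derive the uniform bounds and extend the momentum equation to the whole domain, and in Section~\ref{sec:Conv} we pass to the limit. Section~\ref{sec:Inc} deals with incompressible fluids, and Section~\ref{sec:Concl} with optimality.

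\section{The model, weak solutions, and the main result}\label{sec2}

\subsection{The bodies and the Navier--Stokes equations}
Let $D\subset\R^3$ be a bounded smooth domain and $T>0$. Let $\e$ run through a sequence tending to zero, and put
\[
r=\e^\alpha,\qquad N=C\e^{-3}
\]
with a fixed $C\ge1$. We consider at most $N$ compact sets $S_i(t)\subset\overline D$, which overlap only in null sets and satisfy
\begin{equation}\label{bodies}
S_i(t)\subset\overline{B(h_i(t),r)}.
\end{equation}
Each of them is of one of two types. Either $S_i$ and $h_i$ are at rest. Or $S_i(t)$ performs an absolutely continuous rigid motion, $h_i(t)$ is its barycenter, and
\begin{equation}\label{volume}
|S_i(t)|\ge c_0r^3
\end{equation}
with a fixed $c_0>0$. We assume nothing else about shapes or positions.

In $D_\e(t)=D\setminus\bigcup_iS_i(t)$, the fluid obeys
\begin{equation}\label{NSE}
\begin{cases}
\del_t\rho_\e+\div(\rho_\e\vu_\e)=0,\\
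\del_t(\rho_\e\vu_\e)+\div(\rho_\e\vu_\e\otimes\vu_\e)+\nabla\rho_\e^\gamma=\div\ms(\nabla\vu_\e)+\rho_\e\vf,\\
\rho_\e(0)=\rho_{\e,0},\quad(\rho_\e\vu_\e)(0)=\vm_{\e,0},
\end{cases}
\end{equation}
and it adheres to $\del D$ and to the bodies. Here $\vf\in L^\infty((0,T)\times D)$ and
\[
\ms(\nabla\vu)=\mu\Big(\nabla\vu+\nabla\vu^T-\frac23\div\vu\,\mathbb I\Big)+\eta\div\vu\,\mathbb I,\qquad\mu>0,\ \eta\ge0.
\]
With $\nu=\frac43\mu+\eta$, we have for $\vu,\phi\in W_0^{1,2}(D)$
\begin{equation}\label{korn}
\int_D\ms(\nabla\vu):\nabla\phi\dd x=\int_D\mu\curl\vu\cdot\curl\phi+\nu\div\vu\,\div\phi\dd x.
\end{equation}

\subsection{Weak solutions and main result}
We collect all terms of the momentum equation except the pressure in
\[
\cL_\e(\phi)=\iiD\ms(\nabla\vu_\e):\nabla\phi-\rho_\e\vu_\e\cdot\del_t\phi-\rho_\e\vu_\e\otimes\vu_\e:\nabla\phi-\rho_\e\vf\cdot\phi\dd x\dd t-\int_D\vm_{\e,0}\cdot\phi(0)\dd x.
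\]
The phrase ``near the bodies'' means in a neighborhood of $\{(t,x):x\in\bigcup_iS_i(t)\}$.

\begin{defin}\label{def1}
We call $(\rho_\e,\vu_\e)$ a \emph{finite energy weak solution} of \eqref{NSE} with energy supply $e_\e\ge0$ if the following hold.
\begin{itemize}
\item The density $0\le\rho_\e\in L^\infty L^\gamma$ vanishes outside $D_\e(t)$, and $\rho_\e|\vu_\e|^2\in L^\infty L^1$. The velocity $\vu_\e\in L^2(0,T;W_0^{1,2}(D))$ agrees on each $S_i(t)$ with the velocity of the body.
\item Let $b(s)=s$, or let $b\in C^1([0,\infty))$ with $b(0)=0$ and $b'$ compactly supported. Then
\begin{equation}\label{ren}
\del_tb(\rho_\e)+\div(b(\rho_\e)\vu_\e)=\big(b(\rho_\e)-\rho_\e b'(\rho_\e)\big)\div\vu_\e
\end{equation}
holds weakly in $[0,T)\times\R^3$ with initial value $b(\rho_{\e,0})$.
\item For all $\phi\in C_c^\infty([0,T)\times D;\R^3)$ vanishing near the bodies,
\begin{equation}\label{mom}
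\iiD\rho_\e^\gamma\div\phi\dd x\dd t=\cL_\e(\phi).
\end{equation}
\item For almost all $\tau\in(0,T)$,
\begin{equation}\label{EI}
\begin{split}
&\int_D\Big(\frac12\rho_\e|\vu_\e|^2+\frac{\rho_\e^\gamma}{\gamma-1}\Big)(\tau)\dd x+\int_0^\tau\!\!\int_D\ms(\nabla\vu_\e):\nabla\vu_\e\dd x\dd t\\
&\qquad\le\int_D\frac{|\vm_{\e,0}|^2}{2\rho_{\e,0}}+\frac{\rho_{\e,0}^\gamma}{\gamma-1}\dd x+\int_0^\tau\!\!\int_D\rho_\e\vf\cdot\vu_\e\dd x\dd t+e_\e.
\end{split}
\end{equation}
\end{itemize}
\end{defin}

This definition does not prescribe a law of motion for the bodies. They enter only through the energy $e_\e$ that they may hand to the fluid. For the lower exponents $\gamma$, we also use their momentum balance.

\begin{defin}\label{def2}
The bodies are \emph{free and light} if there are $\rho_\e^S\ge0$ and $\vm^S_{\e,0}$, supported in the bodies, such that $\|\rho^S_\e\|_{L^\infty L^\gamma}\lesssim1$, $\|\vm^S_{\e,0}\|_1\to0$, and
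\begin{equation}\label{momS}
\iiD\rho_\e^\gamma\div\phi\dd x\dd t=\cL_\e(\phi)-\iiD\rho_\e^S(\vu_\e\cdot\del_t\phi+\vf\cdot\phi)\dd x\dd t-\int_D\vm^S_{\e,0}\cdot\phi(0)\dd x
\end{equation}
for all $\phi\in C_c^\infty([0,T)\times D;\R^3)$ with $\nabla\phi=0$ near the bodies.
\end{defin}

\begin{rem}
For fixed smooth holes and $\gamma>\frac32$, solutions with $e_\e=0$ exist by \cite{FNP}. For bodies that move by Newton's laws, global weak solutions, with collisions allowed, exist for $\gamma>\frac32$ by \cite{F03}. Their fluid part satisfies Definition~\ref{def1}. Let $k_\e$ be the initial kinetic energy of the bodies and $M_\e$ their total mass. If no external force acts on the bodies, one can take $e_\e=k_\e$ for arbitrary masses. If $\vf$ acts on them and $k_\e,M_\e$ are bounded, the total energy inequality gives $e_\e\lesssim k_\e+M_\e^{1/2}$. If the solid densities and $k_\e$ are bounded and $\alpha>1$, the bodies are free and light.
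\end{rem}

We can now state our main result.

\begin{theorem}\label{thm1}
Let $(\rho_\e,\vu_\e)$ be finite energy weak solutions of \eqref{NSE} with $e_\e\to e<\infty$ and
\begin{equation}\label{init}
\rho_{\e,0}\to\rho_0\text{ in }L^\gamma(D),\quad\vm_{\e,0}\weak\vm_0\text{ in }L^{\frac{2\gamma}{\gamma+1}}(D),\quad\int_D\frac{|\vm_{\e,0}|^2}{\rho_{\e,0}}\dd x\to\int_D\frac{|\vm_0|^2}{\rho_0}\dd x<\infty.
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(A)] condition \eqref{condA} holds;
\item[(B)] condition \eqref{condB} holds, and the bodies are free and light.
\end{itemize}
Then, along a subsequence,
\begin{gather*}
\rho_\e\to\rho\text{ in }L^1((0,T)\times D),\qquad\vu_\e\weak\vu\text{ in }L^2(0,T;W_0^{1,2}(D)),\\
(\rho_\e\vu_\e)(t)\weak(\rho\vu)(t)\text{ in }L^{\frac{2\gamma}{\gamma+1}}(D)\text{ for almost all }t.
\end{gather*}
The pair $(\rho,\vu)$ is a finite energy weak solution of \eqref{NSE} in $(0,T)\times D$ without bodies, with data $(\rho_0,\vm_0)$ and energy supply $e$.
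\end{theorem}

For $e=0$, the limit satisfies the usual energy inequality. For fixed, separated holes and data as in \eqref{init}, case (A) is the barotropic theorem of \cite{OP}.

\section{A restriction operator for arbitrary configurations}\label{sec:R}

In this section $r>0$ and $N\ge1$ are arbitrary, and $h=(h_i)$ is any family of at most $N$ points of $\R^3$. We set
\[
\Lambda_q=\frac{(Nr^3)^{1/q}}{r},\qquad\vol=N^{8/5}r^3,\qquad[g]_p=\sup_{|F|\le\vol}\|g\|_{L^p(F)}.
\]
The number $\Lambda_q$ is the $L^q$ norm, up to a constant, of the gradient of a cut-off function for $N$ separated balls of radius $r$. We show that an arbitrary configuration costs only an extra factor $N^\kappa$.

\begin{theorem}\label{thm:R}
Let $\kappa>0$. For each $h$ there are an open set $E_h\supset\bigcup_iB(h_i,2r)$, a function $\xi_h$, a Lipschitz map $X_h:\R^3\to\R^3$, and linear operators $R_h$ on vector fields and $\Pi_h$ on scalar functions with the following properties. Here $\frac32\le q<\infty$, and the constants depend only on $\kappa$ and $q$.
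\begin{itemize}
\item[(i)] $R_h\phi=0$ on every $B(h_i,2r)$, and $\div R_h\phi=\Pi_h\div\phi$. The operator $\Pi_h$ preserves positivity, and $\|\Pi_hg\|_\infty\lesssim N^\kappa\|g\|_\infty$.
\item[(ii)] The differences $R_h\phi-\phi$ and $\Pi_hg-g$ vanish outside $E_h$ and depend only on $\phi|_{E_h}$ and $g|_{E_h}$. The operator $R_h$ enlarges supports by at most $CNr$. Moreover, $\one_{E_h}\le\xi_h\le1$, and the set $\{\xi_h\ne0\}$ has measure $\lesssim\vol$ and lies within distance $CNr$ of the points $h_i$.
\item[(iii)] $\|\nabla(R_h\phi-\phi)\|_q\lesssim N^\kappa\Lambda_q\|\phi\|_\infty+\|\nabla\phi\|_{L^q(E_h)}$.
\item[(iv)] Let $h(t)$ be absolutely continuous and $V(t)=\big(r^3\sum_i|\dot h_i(t)|^6\big)^{1/6}$. For bounded $\phi$ with $\del_t\phi\in L^1L^{q_*}$,
\[
\|\del_t\xi_h\|_{q_*}\lesssim\Lambda_qV,\qquad\|\del_t(R_h\phi-\phi)\|_{q_*}\lesssim N^\kappa\big(\Lambda_qV\|\phi\|_{L^\infty L^\infty}+[\del_t\phi]_{q_*}\big).
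\]
\item[(v)] $X_h$ is locally constant on $E_h$, $|X_h(x)-x|\lesssim Nr$, and $|X_h-X_{h'}|\lesssim\max_i|h_i-h_i'|$.
\end{itemize}
\end{theorem}

We fix $\beta=\frac{15}8$. The bound $\beta<2$ will ensure that most segments are free. The bound $3-\beta<\frac65$ will make the sums over the scales converge.

\subsection{One scale}
For $S>0$ and $z\in S\Z^3$, let $Q_z=z+[-\frac S2,\frac S2)^3$.

\begin{lemma}\label{lem:one}
There are absolute constants $C_0\ge1$ and $L_0\ge20$ with the following property. Let $L\ge L_0$ and $s=S/L$. Let $Y\subset\R^3$ be a finite set with at most $250L^\beta$ points in each $Q_z$. Then there are linear operators $R^Y,\Pi^Y$ such that:
\begin{itemize}
\item[(a)] $R^Y\phi=0$ on $B(y,7s)$ for all $y\in Y$, $\div R^Y\phi=\Pi^Y\div\phi$, and $\Pi^Y$ preserves positivity.
\item[(b)] Both operators have norm at most $C_0$ on $L^p(\R^3)$ for all $1\le p\le\infty$.
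\item[(c)] $R^Y\phi(x)$ depends only on $\phi|_{B(x,5S)}$ and $Y\cap B(x,15S)$. The differences $R^Y\phi-\phi$ and $\Pi^Yg-g$ vanish outside the $15S$-neighborhood of $Y$ and depend only on the values of $\phi$ and $g$ there.
\item[(d)] There is a function $0\le\chi\le1$, equal to $1$ outside this neighborhood, such that
\[
\|\nabla R^Y\phi-\chi\nabla\phi\|_q\le C(q,L)\,(\#Y)^{1/q}S^{3/q-1}\|\phi\|_\infty,\qquad1<q<\infty.
\]
\end{itemize}
\end{lemma}

It is essential that $C_0$ does not depend on $L$.

\begin{proof}
By scaling, let $S=1$. Write $z\sim z'$ if $|z-z'|_\infty\le1$.

\emph{Step 1: Free segments.} Call a pair of points $(a,c)$ \emph{blocked} if the segment between them has distance at most $8s$ from $Y$, and \emph{free} otherwise. Let $z\sim z'$. Only the points $y\in Y\cap B(z,3)$ can block a pair in $Q_z\times Q_{z'}$, and there are at most $CL^\beta$ of them. For fixed $y$ and $a\in Q_z$, the points $c\in Q_{z'}$ for which $y$ blocks $(a,c)$ form a set of measure at most $Cs^2|a-y|^{-2}$. We integrate in $a$ and sum over $y$. The blocked pairs in $Q_z\times Q_{z'}$ then have measure at most $CL^{\beta-2}$, which is below $\frac1{200}$ if $L_0$ is large.

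Let $G_z$ be the set of all $a\in Q_z$ such that, for each $z'\sim z$, the pair $(a,c)$ is free for a set of $c\in Q_{z'}$ of measure at least $\frac23$. Chebyshev's inequality gives $|G_z|\ge1-27\cdot\frac3{200}>\frac12$. For $a\in G_z$ and $b\in G_{z'}$ with $z\sim z'$, the set
\[
W(a,b)=\{c\in Q_z:(a,c)\text{ and }(b,c)\text{ are free}\}
\]
has measure at least $\frac13$.

\emph{Step 2: Unit flows between neighboring cubes.} Let $[a,c]$ be the vector measure given by
\[
\langle[a,c],\phi\rangle=\int_0^1\phi(a+t(c-a))\cdot(c-a)\dd t,
\]
so that $\div[a,c]=\delta_a-\delta_c$. For $z\sim z'$, define
\[
g_z=\varpi_s*\frac{\one_{G_z}}{|G_z|},\qquad J_{zz'}=\varpi_s*\int_{G_z}\int_{G_{z'}}\int_{W(a,b)}\frac{[a,c]+[c,b]}{|G_z||G_{z'}||W(a,b)|}\dd c\dd b\dd a.
\]
Then $\div J_{zz'}=g_z-g_{z'}$. The function $g_z$ is supported in $B(z,1)$, satisfies $0\le g_z\le2$, and has integral one. The field $J_{zz'}$ is supported in $B(z,3)$, vanishes on all $B(y,7s)$ with $y\in Y$, and depends only on $Y\cap B(z,5)$.

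For $f\ge0$, $t\in[0,1]$, and unit cubes $Q,Q'$, we have
\[
\int_Q\int_{Q'}f((1-t)a+tc)\dd c\dd a\le8\|f\|_1,
\]
since $t$ or $1-t$ is at least $\frac12$. The denominator in $J_{zz'}$ is at least $\frac1{12}$. Hence the measure that is mollified in $J_{zz'}$ has a bounded density, and
\begin{equation}\label{J}
|J_{zz'}|\le C,\qquad|\nabla J_{zz'}|\le CL
\end{equation}
with an absolute constant $C$.

\emph{Step 3: The operators.} Let $\zeta_z=\zeta(\cdot-z)$, $z\in\Z^3$, be a smooth partition of unity with $\zeta\ge0$ supported in $(-1,1)^3$. Put
\[
\chi=\sum_{\dist(z,Y)>8}\zeta_z.
\]
Then $\chi(x)=0$ if $\dist(x,Y)\le6$, and $\chi(x)=1$ if $\dist(x,Y)\ge10$. Let $\mathcal B_z$ be the Bogovski\u{\i} operator on $B(z,2)$. It maps $L^q$ functions with zero mean boundedly into $W_0^{1,q}(B(z,2))$ for $1<q<\infty$, it inverts the divergence, and its kernel is bounded by $C|x-y|^{-2}$; see \cite[Section~III.3]{Galdi}. Define
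\begin{gather*}
F_{zz'}=\int(1-\chi)\,\zeta_z\,\phi\cdot\nabla\zeta_{z'}\dd x,\qquad f_z=\zeta_z\,\phi\cdot\nabla\chi-g_z\int\zeta_z\,\phi\cdot\nabla\chi\dd x,\\
R^Y\phi=\chi\phi+\sum_z\sum_{z'\sim z}F_{zz'}J_{zz'}-\sum_z\mathcal B_zf_z,\qquad\Pi^Yg=\chi g+\sum_zg_z\int\zeta_z(1-\chi)g\dd x.
\end{gather*}
Since $\sum_z\zeta_z=1$,
\[
\sum_{z'\sim z}(F_{zz'}-F_{z'z})=-\int(1-\chi)\phi\cdot\nabla\zeta_z\dd x=\int\zeta_z\big((1-\chi)\div\phi-\phi\cdot\nabla\chi\big)\dd x.
\]
The divergence of the double sum in $R^Y\phi$ is the sum over $z$ of $g_z$ times this expression. All terms with $\nabla\chi$ therefore cancel, and $\div R^Y\phi=\Pi^Y\div\phi$.

If $f_z\ne0$, then $B(z,2)$ contains a point at distance at least $6$ from $Y$. So $B(z,2)$ does not meet any $B(y,7s)$, and (a) follows. By \eqref{J}, the kernels of $R^Y-\chi$ and $\Pi^Y-\chi$ are bounded by $C|x-y|^{-2}\one_{\{|x-y|<5\}}$ with an absolute constant. This gives (b). Property (c) is read off from the supports. Finally, the sums in $R^Y\phi$ have at most $C\#Y$ nonzero terms, their supports have bounded overlap, and the gradient of each has $L^q$ norm at most $C(q,L)\|\phi\|_\infty$. The term $\phi\otimes\nabla\chi$ is bounded in the same way, which proves (d).
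\end{proof}

\subsection{All scales}
\begin{proof}[Proof of Theorem~\ref{thm:R} (i)--(iv)]
Fix $L\ge L_0$ so large that $C_0\le L^{\beta\kappa}$. Let $M$ be the smallest integer with $L^{\beta M}\ge4N$, and let $s_k=L^kr$. Then
\[
C_0^M\lesssim N^\kappa,\qquad s_M\lesssim N^{1/\beta}r\le Nr.
\]
Choose $\omega_0\in C_c^\infty(B(0,2))$ with $0\le\omega_0\le1$ and $\omega_0=1$ on $B(0,1)$. The function $\omega=\omega_0^6$ satisfies $|\nabla\omega|\lesssim\omega^{5/6}$. For $0\le k\le M$ and $z\in s_k\Z^3$, define
\[
n_{k,z}(h)=L^{-\beta k}\sum_i\omega\Big(\frac{h_i-z}{s_k}\Big),\qquad B_{k,z}=B(z,20s_{k+1}).
\]
A ball of radius $2s_k$ contains at most $125$ points of $s_k\Z^3$. Hence
\begin{equation}\label{count}
\#\{z:n_{k,z}\ge\tfrac14\}\le500\,NL^{-\beta k},\qquad\Big|\bigcup_{z:\,n_{k,z}\ge1/4}B_{k,z}\Big|\lesssim Nr^3L^{(3-\beta)k}.
\end{equation}
Also $n_{M,z}\le\frac14$ for all $z$. With $\bar n_{k,z}=\min\{1,\max\{\frac14,n_{k,z}\}\}$, put
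\[
E_h=\bigcup_{n_{k,z}>1/2}B_{k,z},\qquad\xi_h=\min\Big\{1,\sum_{k<M}\sum_z(4\bar n_{k,z}-1)\one_{B_{k,z}}\Big\}.
\]
The claims on $\xi_h$ in (ii) follow from \eqref{count}, because $Nr^3L^{(3-\beta)M}\lesssim N^{3/\beta}r^3=\vol$.

\emph{Step 1: A fixed threshold.} For $\theta\in(\frac12,1)$, let $Z_k=\{z\in s_k\Z^3:n_{k,z}>\theta\}$, so that $Z_M=\emptyset$. For $k<M$, let $Y_k$ consist of those points of $Z_k$ that lie in a cube $Q_z$ of side $S=s_{k+1}$ with $z\notin Z_{k+1}$.

For such a cube, the ball $B(z,S)$ contains at most $L^{\beta(k+1)}$ of the $h_i$. Each $y\in Z_k\cap Q_z$ has at least $\frac12L^{\beta k}$ of the $h_i$ in $B(y,2s_k)\subset B(z,S)$, and each $h_i$ is counted at most $125$ times. So $Q_z$ contains at most $250L^\beta$ points of $Y_k$, and Lemma~\ref{lem:one} applies. Set
\[
\phi_M=\phi,\qquad\phi_k=R^{Y_k}\phi_{k+1},\qquad R_h^\theta\phi=\phi_0,\qquad\Pi_h^\theta=\Pi^{Y_0}\cdots\Pi^{Y_{M-1}}.
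\]

We claim that $\phi_k=0$ on $B(y,7s_k)$ for every $y\in Z_k$. This is trivial for $k=M$, and we argue by downward induction. If $y\in Y_k$, use (a). Otherwise $y\in Q_z$ with $z\in Z_{k+1}$. Then $\phi_{k+1}=0$ on $B(z,7s_{k+1})$, and by (c), $\phi_k=0$ on $B(z,2s_{k+1})\supset B(y,7s_k)$. This proves the claim. The point of $r\Z^3$ closest to $h_i$ belongs to $Z_0$. Hence $R_h^\theta\phi=0$ on $B(h_i,2r)$, and this ball lies in $E_h$.

The remaining parts of (i) and (ii) for $R_h^\theta,\Pi_h^\theta$ follow from (a)--(c). By (b) and (ii),
\begin{equation}\label{Lp}
\|R_h^\theta\phi-\phi\|_p\lesssim N^\kappa\|\phi\|_{L^p(E_h)},\qquad1\le p\le\infty.
\end{equation}
Let $\chi_k$ be the function from (d) at level $k$. Iterating (d), and using $0\le\chi_k\le1$ and \eqref{count}, we get
\[
\|\nabla\phi_0-\chi_0\cdots\chi_{M-1}\nabla\phi\|_q\lesssim\sum_{k<M}(NL^{-\beta k})^{1/q}s_k^{3/q-1}\|\phi_{k+1}\|_\infty\lesssim N^\kappa\Lambda_q\|\phi\|_\infty\sum_kL^{k(\frac{3-\beta}q-1)}.
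\]
The series converges, and all $\chi_k$ equal $1$ outside $E_h$. This is (iii) for $R_h^\theta$.

\emph{Step 2: Averaging.} Define
\[
R_h=2\int_{1/2}^1R_h^\theta\dd\theta,\qquad\Pi_h=2\int_{1/2}^1\Pi_h^\theta\dd\theta.
\]
These are finite convex combinations, so (i)--(iii) and \eqref{Lp} remain true.

By (c), the value $R_h^\theta\phi(x)$ depends on $h$ only through the sets $Y_k\cap B(x,16s_{k+1})$. These are determined by the sets $Z_k\cap B(x,20s_{k+1})$. Thus $R_h^\theta\phi(x)=R_{h'}^\theta\phi(x)$, unless $\theta$ lies between $n_{k,z}(h)$ and $n_{k,z}(h')$ for some $(k,z)$ with $x\in B_{k,z}$. Integration in $\theta$ gives
\begin{equation}\label{lip}
|R_h\phi-R_{h'}\phi|\lesssim N^\kappa\|\phi\|_\infty\sum_{k<M}\sum_z|\bar n_{k,z}(h)-\bar n_{k,z}(h')|\one_{B_{k,z}}.
\end{equation}

\emph{Step 3: Time derivatives.} Along a path $h(t)$, let $\Theta_k=\sum_z|\frac{\mathrm d}{\mathrm dt}\bar n_{k,z}|\one_{B_{k,z}}$. The derivative of $\bar n_{k,z}$ vanishes almost everywhere outside $\{\frac14\le n_{k,z}\le1\}$. On this set, $|\nabla\omega|\lesssim\omega^{5/6}$ and H\"older's inequality give
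\[
\Big|\frac{\mathrm d}{\mathrm dt}\bar n_{k,z}\Big|\lesssim s_k^{-1}L^{-\beta k/6}\Big(\sum_{|h_i-z|<2s_k}|\dot h_i|^6\Big)^{1/6}.
\]
For fixed $k$, the balls $B_{k,z}$ have bounded overlap. Hence $\|\Theta_k\|_6\lesssim s_k^{-1}L^{(3-\beta)k/6}V$. Using \eqref{count} for the support of $\Theta_k$, we obtain
\[
\sum_k\|\Theta_k\|_{q_*}\lesssim\Lambda_qV\sum_kL^{k(\frac{3-\beta}{q_*}-1)}\lesssim\Lambda_qV,
\]
because $3-\beta<\frac65\le q_*$. Since $|\del_t\xi_h|\le4\sum_k\Theta_k$, the first estimate of (iv) follows.

Finally, let $w(t)=R_{h(t)}\phi(t)-\phi(t)$. By \eqref{lip} and \eqref{Lp}, for $t<t'$,
\[
\|w(t')-w(t)\|_{q_*}\lesssim N^\kappa\int_t^{t'}\Lambda_qV\|\phi\|_{L^\infty L^\infty}+[\del_t\phi]_{q_*}\dd\tau.
\]
This is the second estimate of (iv).
\end{proof}

\subsection{Collapsing the clusters}
The map $X_h$ comes from a variant of F.~Riesz's rising sun construction, applied to each coordinate.

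\begin{proof}[Proof of Theorem~\ref{thm:R} (v)]
Let $\ell=160Lr$. For real numbers $y=(y_i)$, put
\[
F^-(x;y)=\inf_{p\ge x}\big(p-\ell\,\#\{i:y_i\le p\}\big),\qquad F^+(x;y)=\sup_{p\le x}\big(p+\ell\,\#\{i:y_i\ge p\}\big).
\]
Both functions are nondecreasing in $x$, and $x-N\ell\le F^-\le x\le F^+\le x+N\ell$. Shifting $p$ shows that both are $1$-Lipschitz in $x$ and $1$-Lipschitz in $y$ for the maximum norm. Define
\[
F(x;y)=F^+\big(F^-(x;y);y'\big),\qquad y_i'=F^-(y_i;y).
\]
Then $F$ is $1$-Lipschitz in $x$ and $3$-Lipschitz in $y$, and $|F(x;y)-x|\le N\ell$.

We claim that $F$ is constant on every interval $[a,b]$ that contains $n$ of the $y_i$ and has length at most $\ell n/2$. Let $x_0$ be a median of these $n$ numbers. For $p\in[a,x_0)$, the interval $(p,b]$ contains at least $n/2$ of them. So the expression minimized in $F^-$ is not smaller at $p$ than at $b$, and $F^-$ is constant on $[a,x_0]$. The image $[a',b']$ of $[a,b]$ under $F^-$ has length at most $\ell n/2$, and at least $n/2$ of the $y_i'$ equal $a'$. So the expression maximized in $F^+(\cdot\,;y')$ is not larger on $(a',b']$ than at $a'$. Hence $F^+(\cdot\,;y')$ is constant on $[a',b']$, and the claim follows.

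Let the $j$-th component of $X_h(x)$ be $F(x_j;y)$, where $y_i$ is the $j$-th coordinate of $h_i$. If $n_{k,z}>\frac12$, the ball $B_{k,z}$ contains $n\ge\frac12L^k$ of the $h_i$. Its diameter is $40L^{k+1}r\le\ell n/2$, so $X_h$ is constant on it.
\end{proof}

\section{Uniform bounds}\label{sec:Bds}

From now on we work under the assumptions of Theorem~\ref{thm1}. We write $E,\xi,X,R,\Pi$ for the objects of Theorem~\ref{thm:R} associated with $h(t)$.

\subsection{Bounds obtained from the energy inequality}
By \eqref{EI}, \eqref{init}, \eqref{korn}, and Gr\"onwall's inequality,
\begin{equation}\label{bds}
\|\rho_\e\|_{L^\infty L^\gamma}+\|\sqrt{\rho_\e}\vu_\e\|_{L^\infty L^2}+\|\nabla\vu_\e\|_{L^2L^2}+\|\vu_\e\|_{L^2L^6}\lesssim1.
\end{equation}
For a moving body, $\dot h_i$ is the mean of $\vu_\e$ over $S_i(t)$. So \eqref{volume} gives $c_0r^3|\dot h_i|^6\le\int_{S_i(t)}|\vu_\e|^6\dd x$, and
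\begin{equation}\label{V}
\|V\|_{L^2(0,T)}\lesssim1,\qquad\max_i|\dot h_i|\le r^{-1/2}V.
\end{equation}
This is all the information on the trajectories that we need.

We fix
\[
q=\frac{3\gamma}{2\gamma-3},\qquad\text{so that}\qquad\frac1\gamma+\frac13+\frac1q=1,\qquad\frac1\gamma+\frac16+\frac1{q_*}=1.
\]
For $\phi$ supported in $[0,T)\times D$, H\"older's and Sobolev's inequalities yield
\begin{equation}\label{Lbound}
|\cL_\e(\phi)|\lesssim\|\nabla\phi\|_{L^\infty L^2}+\|\nabla\phi\|_{L^\infty L^q}+\|\del_t\phi\|_{L^2L^{q_*}}.
\end{equation}

\subsection{The momentum equation in the whole domain}
Put $\delta=Nr$, and
\[
\lambda=\Lambda_2+\Lambda_q\quad\text{in case (A)},\qquad\lambda=\delta(\Lambda_2+\Lambda_q)\quad\text{in case (B)}.
\]
Up to constants,
\[
\delta=\e^{\alpha-3},\qquad\Lambda_2=\e^{\frac{\alpha-3}2},\qquad\Lambda_q=\e^{\frac{(3-q)\alpha-3}q},\qquad\delta\Lambda_q=\e^{\frac{3(\alpha-1-q)}q}.
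\]
We have $3-q=\frac{3(\gamma-3)}{2\gamma-3}$ and $1+q=\frac{5\gamma-3}{2\gamma-3}$. So in both cases, $\delta$, $\vol$, and $\lambda$ are bounded by a positive power of $\e$. We can therefore fix $\sigma>\max\{3,q\}$ large and $\kappa>0$ small such that
\begin{equation}\label{small}
N^\kappa\delta^{-3/\sigma}\lambda\to0,\qquad N^\kappa\vol^{1/4}\to0.
\end{equation}
Comparing the powers of $N$ and using $q\ge\frac32$, we also find
\begin{equation}\label{powers}
\e^{-1}\vol^{1/q}+r^{-1/2}\vol^{1/q_*}\lesssim N^{1+1/q}r^{3/q}=\delta\Lambda_q\lesssim\lambda.
\end{equation}

We call a sequence of vector fields $\phi_\e$ \emph{admissible} if all $\phi_\e$ are supported in one compact subset of $[0,T)\times D$ and
\[
\|\phi_\e\|_{L^\infty W^{1,\sigma}}+\|\div\phi_\e\|_{L^\infty L^\infty}+\e\|\del_t\phi_\e\|_{L^2L^6}\lesssim1.
\]

\begin{lemma}\label{lem:Pi}
For every admissible sequence,
\[
\iiD\rho_\e^\gamma\,\Pi\div\phi_\e\dd x\dd t-\cL_\e(\phi_\e)\to0.
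\]
\end{lemma}

\begin{proof}
We write $\phi=\phi_\e$.

\emph{Case (A).} Let $w=R\phi-\phi$. By Theorem~\ref{thm:R} (iii) and (iv), \eqref{V}, and \eqref{powers}, we have for $j\in\{2,q\}$
\begin{gather*}
\|\nabla w\|_{L^\infty L^j}\lesssim N^\kappa\Lambda_j+\vol^{1/j-1/\sigma},\\
\|\del_tw\|_{L^2L^{q_*}}\lesssim N^\kappa\big(\Lambda_q+\vol^{1/q}\|\del_t\phi\|_{L^2L^6}\big)\lesssim N^\kappa\lambda.
\end{gather*}
Hence $\cL_\e(w)\to0$ by \eqref{Lbound} and \eqref{small}.

The field $\phi+w$ is continuous, and for small $\e$ it is compactly supported in $[0,T)\times D$. It vanishes on the balls $B(h_i(t),2r)$, and its divergence $\Pi\div\phi$ is bounded. Extend it evenly in time and mollify in space and time. The $h_i$ are uniformly continuous, so by \eqref{bodies} the mollified fields vanish near the bodies. All terms of \eqref{mom} pass to the limit in the mollification. Thus \eqref{mom} holds for $\phi+w$, which proves the claim.

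\emph{Case (B).} Now the test function only has to be constant on each body. Put
\[
c(t,x)=(\varpi_\delta*\phi)(t,X(t,x)),\qquad w=(R-\mathrm{Id})(\phi-c),
\]
where the convolution is in space. By (v), $\nabla c=0$ on $E$. By (i) and (ii),
\[
\div w=(\Pi-\mathrm{Id})\div\phi,\qquad\phi+w=c\quad\text{on }B(h_i(t),2r).
\]
So again $\div(\phi+w)=\Pi\div\phi$, and mollification shows that \eqref{momS} holds for $\phi+w$.

Morrey's embedding and (v) give $\|\phi-c\|_{L^\infty L^\infty}\lesssim\delta^{1-3/\sigma}$ and
\[
\|\del_tc\|_\infty\lesssim\delta^{-1/2}\|\del_t\phi\|_6+\delta^{-3/\sigma}\max_i|\dot h_i|.
\]
Since $\delta^{-1/2}\lesssim\e r^{-1/2}$, we deduce from \eqref{V} and \eqref{powers} that
\begin{equation}\label{dtc}
\vol^{1/q_*}\|\del_tc\|_{L^2L^\infty}\lesssim\delta^{-3/\sigma}r^{-1/2}\vol^{1/q_*}\lesssim\delta^{-3/\sigma}\lambda.
\end{equation}
We apply (iii) and (iv) to $\phi-c$ and obtain, for $j\in\{2,q\}$,
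\begin{gather*}
\|\nabla w\|_{L^\infty L^j}\lesssim N^\kappa\delta^{1-3/\sigma}\Lambda_j+\vol^{1/j-1/\sigma},\\
\|\del_tw\|_{L^2L^{q_*}}\lesssim N^\kappa\big(\delta^{1-3/\sigma}\Lambda_q+\e^{-1}\vol^{1/q}+\delta^{-3/\sigma}\lambda\big).
\end{gather*}
Both right-hand sides tend to zero, so $\cL_\e(w)\to0$. The bodies lie in $E$, and $\phi+w=c$ on them. Hence the solid terms in \eqref{momS} are bounded by a constant times
\[
\|\rho_\e^S\|_{L^\infty L^\gamma}\Big(\|\vu_\e\|_{L^2L^6}\,\vol^{1/q_*}\|\del_tc\|_{L^2L^\infty}+\vol^{1-1/\gamma}\Big)+\|\vm^S_{\e,0}\|_1.
\]
This tends to zero by \eqref{dtc} and \eqref{small}.
\end{proof}

\subsection{Pressure estimates}
We have no equi-integrability of the pressure in the gaps between colliding bodies. The next result shows that the pressure in $E$ can simply be discarded. Put
\[
P_\e=\rho_\e^\gamma\,\one_{\R^3\setminus E}.
\]

\begin{prop}\label{prop:whole}
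For every admissible sequence,
\[
\iiD P_\e\div\phi_\e\dd x\dd t-\cL_\e(\phi_\e)\to0.
\]
\end{prop}

\begin{proof}
Let $0\le\psi\in C_c^\infty([0,T)\times D)$ be equal to $1$ on the supports of the $\phi_\e$. We first use the test function $\psi\Xi$, where $\Xi=\nabla\Delta^{-1}\xi$. By (ii),
\[
\|\Xi\|_{L^\infty(0,T;W^{1,\sigma}(D))}\lesssim\vol^{1/\sigma},\qquad\|\Xi\|_{L^\infty L^\infty}\lesssim\|\xi\|_{L^\infty L^4}\lesssim\vol^{1/4}.
\]
By (iv) and the Hardy--Littlewood--Sobolev inequality,
\[
\|\del_t\Xi\|_{L^2L^6}\lesssim\|\del_t\xi\|_{L^2L^2}\lesssim\Lambda_3\lesssim\e^{-1}.
\]
So $\psi\Xi$ is admissible.

Next we show that $\del_t\Xi\to0$ in $L^2(0,T;L^{q_*}(D))$. If $q\le3$, then $q_*\le2$, and
\[
\|\del_t\Xi\|_{L^2L^2}\lesssim\|\del_t\xi\|_{L^2L^{6/5}}\lesssim\Lambda_{3/2}\le\delta.
\]
If $q>3$, define $p>\frac32$ by $\frac1p=\frac1q+\frac13$. Then
\[
\|\del_t\Xi\|_{L^2L^{q_*}}\lesssim\|\del_t\xi\|_{L^2L^{p_*}}\lesssim\Lambda_p=N^{1/3}(Nr^3)^{1/q}\le\delta\Lambda_q.
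\]
Both bounds tend to zero, and \eqref{Lbound} gives $\cL_\e(\psi\Xi)\to0$.

We have $\div(\psi\Xi)=\psi\xi+\nabla\psi\cdot\Xi$, and $\|\Pi(\nabla\psi\cdot\Xi)\|_\infty\lesssim N^\kappa\vol^{1/4}\to0$. Lemma~\ref{lem:Pi} therefore yields
\[
\iiD\rho_\e^\gamma\,\Pi(\psi\xi)\dd x\dd t\to0.
\]
Now let $g=\div\phi_\e$. By (ii), $\Pi g=g\one_{\R^3\setminus E}+\Pi(g\one_E)$. Since $\Pi$ preserves positivity, $|\Pi(g\one_E)|\le\|g\|_\infty\Pi(\psi\xi)$. The claim follows from Lemma~\ref{lem:Pi}.
\end{proof}

\begin{lemma}\label{lem:equi}
The sequence $P_\e$ is equi-integrable on $(0,T)\times K$ for every compact $K\subset D$.
\end{lemma}

\begin{proof}
Let $b$ be smooth with $0\le b\le1$, $b=0$ on $[0,1]$, and $b=1$ on $[2,\infty)$. For $k\ge1$, put $b_k(s)=b(s/k)$ and $\Psi=\nabla\Delta^{-1}b_k(\rho_\e)$. By \eqref{ren},
\[
\del_t\Psi=-\nabla\Delta^{-1}\div(b_k(\rho_\e)\vu_\e)+\nabla\Delta^{-1}G,\qquad|G|\lesssim|\div\vu_\e|\one_{\{\rho_\e>k\}}.
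\]
Thus $\psi\Psi$ is admissible for every $0\le\psi\in C_c^\infty((0,T)\times D)$.

For almost every time, $|\{\rho_\e>k\}|\lesssim k^{-\gamma}$. Since $q_*<6$, the operator $\nabla\Delta^{-1}$ maps $L^p(D)$ to $L^{q_*}(D)$ for some $p<2$. The Calder\'on--Zygmund and H\"older inequalities now give
\[
\|\Psi\|_{L^\infty(0,T;W^{1,\sigma}(D))}+\|\del_t\Psi\|_{L^2(0,T;L^{q_*}(D))}\lesssim k^{-\vartheta}
\]
for some $\vartheta>0$. By Proposition~\ref{prop:whole} and \eqref{Lbound},
\[
\limsup_{\e\to0}\iiD\psi P_\e b_k(\rho_\e)\dd x\dd t\le C(\psi)k^{-\vartheta}.
\]
This is equi-integrability on compact subsets of $(0,T)\times D$. It extends to the ends of the time interval because $P_\e$ is bounded in $L^\infty L^1$.
\end{proof}

\section{Convergences}\label{sec:Conv}

\subsection{Limiting functions}
We pass to subsequences without relabelling. By \eqref{bds} and \eqref{ren},
\[
\vu_\e\weak\vu\text{ in }L^2(0,T;W_0^{1,2}(D)),\qquad\rho_\e\to\rho\text{ in }C([0,T];L^\gamma_{\rm weak}(D)),
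\]
and $\rho_\e$ generates a Young measure. We write $\overline{F(\rho)}$ for the mean of $F$ with respect to this measure, and $\overline{b(\rho)\div\vu}$ for the weak limit of $b(\rho_\e)\div\vu_\e$. In particular, $\overline{\rho^\gamma}\in L^\infty L^1$. For each bounded continuous $b$ and each compact $K\subset D$,
\begin{equation}\label{Plim}
P_\e b(\rho_\e)\weak\overline{\rho^\gamma b(\rho)}\quad\text{in }L^1((0,T)\times K).
\end{equation}
Indeed, this holds with $\min\{\rho_\e,k\}^\gamma$ in place of $\rho_\e^\gamma$, because $|E|\to0$. Lemma~\ref{lem:equi} allows us to let $k\to\infty$.

\subsection{Limit in the continuity equation}
For $p>\frac65$, the space $L^p(D)$ embeds compactly into $W^{-1,2}(D)$. Hence $\rho_\e\vu_\e\weak\rho\vu$, and $(\rho,\vu)$ solves the continuity equation in $[0,T)\times\R^3$ with initial value $\rho_0$. In the same way, for bounded $b$ as in Definition~\ref{def1},
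\begin{equation}\label{blim}
b(\rho_\e)\to\overline{b(\rho)}\text{ in }C([0,T];L^p_{\rm weak}(D))\text{ for all }1<p<\infty,\qquad b(\rho_\e)\vu_\e\weak\overline{b(\rho)}\,\vu.
\end{equation}

\subsection{Limit in the momentum equation}
Fix $\varphi\in C_c^\infty(D;\R^3)$, and let $a_\e(t)=\int_D\rho_\e\vu_\e\cdot\varphi\dd x$. These functions are uniformly bounded. Let $T'<T$, and apply Proposition~\ref{prop:whole} to $\psi_\e(t)\varphi(x)$, where $\psi_\e$ is any bounded sequence in $W_0^{1,2}(0,T')$. We find that $a_\e'$ is the sum of a bounded sequence in $L^2(0,T')$ and a null sequence in $W^{-1,2}(0,T')$. So $a_\e$ is precompact in $L^2(0,T)$. A diagonal argument gives
\begin{equation}\label{mlim}
(\rho_\e\vu_\e)(t)\weak(\rho\vu)(t)\text{ in }L^{\frac{2\gamma}{\gamma+1}}(D)\quad\text{for almost all }t.
\end{equation}
Since $\frac{2\gamma}{\gamma+1}>\frac65$, it follows that $\rho_\e\vu_\e\to\rho\vu$ strongly in $L^2(0,T;W^{-1,2}(D))$. Hence $\rho_\e\vu_\e\otimes\vu_\e\to\rho\vu\otimes\vu$ in distributions.

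By Proposition~\ref{prop:whole} and \eqref{Plim}, the limit satisfies \eqref{mom} for all $\phi\in C_c^\infty([0,T)\times D;\R^3)$, with $\overline{\rho^\gamma}$ in place of $\rho^\gamma$. The energy inequality \eqref{EI} passes to the limit by \eqref{init}, \eqref{mlim}, and weak lower semicontinuity. It remains to prove that the densities converge strongly, which also gives $\overline{\rho^\gamma}=\rho^\gamma$.

\subsection{Strong convergence of the density}
\begin{lemma}\label{lem:flux}
For every bounded $b$ as in Definition~\ref{def1}, almost everywhere in $(0,T)\times D$,
\[
\overline{\rho^\gamma b(\rho)}-\overline{\rho^\gamma}\;\overline{b(\rho)}=\nu\Big(\overline{b(\rho)\div\vu}-\overline{b(\rho)}\div\vu\Big).
\]
\end{lemma}

\begin{proof}
Let $\bar b=\overline{b(\rho)}$, $g_\e=b(\rho_\e)-\bar b$, and $\Psi_\e=\nabla\Delta^{-1}g_\e$. By \eqref{blim}, $\Psi_\e\to0$ uniformly on $[0,T]\times D$. Subtracting from \eqref{ren} its weak limit, we get
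\[
\del_tg_\e=-\div\big(g_\e\vu_\e+\bar b(\vu_\e-\vu)\big)+G_\e,\qquad G_\e\weak0\text{ in }L^2L^2.
\]
So $\psi\Psi_\e$ is admissible for every $\psi\in C_c^\infty((0,T)\times D)$. We insert it into Proposition~\ref{prop:whole}. All terms in which $\Psi_\e$ is not differentiated tend to zero. Using \eqref{korn}, we are left with
\[
\iiD\psi(P_\e-\nu\div\vu_\e)g_\e\dd x\dd t=-\iiD\mathbf n_\e\cdot(\del_t\Psi_\e+\vu_\e\cdot\nabla\Psi_\e)\dd x\dd t+o(1),
\]
where $\mathbf n_\e=\psi\rho_\e\vu_\e$. In view of \eqref{Plim}, it suffices to show that the integral on the right tends to zero. With $\mathcal R_{ij}=\del_i\del_j\Delta^{-1}$ and summation over $i,j$, it equals
\[
\iiD u_{\e,j}\big(n_{\e,i}\mathcal R_{ij}g_\e-g_\e\mathcal R_{ij}n_{\e,i}\big)-(u_{\e,j}-u_j)\,\bar b\,\mathcal R_{ij}n_{\e,i}+\mathbf n_\e\cdot\nabla\Delta^{-1}G_\e\dd x\dd t.
\]

We recall \cite[Lemma~3.4]{FNP}. If $v_n\weak v$ in $L^{p_1}(\R^3)$ and $w_n\weak w$ in $L^{p_2}(\R^3)$ with $\frac1p=\frac1{p_1}+\frac1{p_2}<1$, then $v_n\mathcal R_{ij}w_n-w_n\mathcal R_{ij}v_n\weak v\mathcal R_{ij}w-w\mathcal R_{ij}v$ in $L^p(\R^3)$. By \eqref{blim} and \eqref{mlim}, the first bracket therefore tends to zero weakly in $L^p(D)$, for some $p>\frac65$ and almost all $t$. It is bounded uniformly in $t$, so it tends to zero strongly in $L^2(0,T;W^{-1,2}(D))$. Hence the first term vanishes in the limit.

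By \eqref{mlim}, $\bar b\,\mathcal R_{ij}n_{\e,i}$ and $\rho_\e\vu_\e$ also converge strongly in $L^2(0,T;W^{-1,2}(D))$. They are paired with $\vu_\e-\vu$ and $\psi\nabla\Delta^{-1}G_\e$, which tend to zero weakly in $L^2(0,T;W_0^{1,2}(D))$. So the other two terms vanish as well.
\end{proof}

The rest of the argument is that of \cite[Section~4]{FNP}. We include it because $\overline{\rho^\gamma}$ is defined here through the Young measure. Let $T_1$ be smooth, concave, and nondecreasing, with $T_1(s)=s$ for $s\le1$ and $T_1(s)=2$ for $s\ge3$. Put $T_k(s)=kT_1(s/k)$. Then
\begin{equation}\label{mono}
\begin{split}
\overline{\rho^\gamma T_k(\rho)}-\overline{\rho^\gamma}\;\overline{T_k(\rho)}&=\overline{(s^\gamma-\rho^\gamma)(T_k(s)-T_k(\rho))}+\big(\overline{\rho^\gamma}-\rho^\gamma\big)\big(T_k(\rho)-\overline{T_k(\rho)}\big)\\
&\ge\overline{|T_k(s)-T_k(\rho)|^{\gamma+1}},
\end{split}
\end{equation}
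where the long bars denote means in the variable $s$. The last product in the first line is nonnegative by Jensen's inequality.

Let $O_k=\lim_\e\|T_k(\rho_\e)-T_k(\rho)\|_{L^{\gamma+1}((0,T)\times D)}$. Lemma~\ref{lem:flux}, \eqref{mono}, and \eqref{bds} give $O_k^{\gamma+1}\lesssim O_k$, so $\sup_kO_k<\infty$. We now use \cite[Lemma~3.8]{FN}. It states that a weak limit of renormalized solutions of the continuity equation, with velocities bounded in $L^2W^{1,2}$, is again renormalized if this supremum is finite for an exponent larger than $2$. Thus $(\rho,\vu)$ satisfies \eqref{ren}. In particular, $\rho\in C([0,T];L^1(D))$ with $\rho(0)=\rho_0$.

The function $L_k(s)=s\int_1^sT_k(z)z^{-2}\dd z$ satisfies $sL_k'-L_k=T_k$. It can be used in \eqref{ren}, as one sees by replacing $T_k$ with $(T_k-\vartheta)_+$ and letting $\vartheta\to0$. We integrate the equations for $\rho_\e$ and $\rho$ over $(0,\tau)\times\R^3$ and subtract them. By the strong convergence of $\rho_{\e,0}$, Lemma~\ref{lem:flux}, and \eqref{mono},
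\begin{align*}
\int_D\big(\overline{L_k(\rho)}-L_k(\rho)\big)(\tau)\dd x&=\int_0^\tau\!\!\int_DT_k(\rho)\div\vu-\overline{T_k(\rho)\div\vu}\dd x\dd t\\
&\le\int_0^\tau\!\!\int_D\big(T_k(\rho)-\overline{T_k(\rho)}\big)\div\vu\dd x\dd t.
\end{align*}
As $k\to\infty$, the difference $T_k(\rho)-\overline{T_k(\rho)}$ tends to zero in $L^1$ and stays bounded in $L^{\gamma+1}$. So it tends to zero in $L^2$, and we obtain $\overline{\rho\log\rho}=\rho\log\rho$. By strict convexity, the Young measure is a Dirac mass, and $\rho_\e\to\rho$ in $L^1((0,T)\times D)$. This completes the proof of Theorem~\ref{thm1}.\qed

\section{Incompressible fluids}\label{sec:Inc}

Since $R_h$ maps solenoidal fields to solenoidal fields, the same construction applies to an incompressible fluid of unit density. Weak solutions with freely moving bodies were constructed in \cite{F03i}. We keep the assumptions on the bodies from Section~\ref{sec2}, and define $\cL_\e$ with $\rho_\e=\one_{D_\e(t)}$.

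\begin{theorem}\label{thm2}
Let $\alpha>3$. Let $\vu_\e\in L^2(0,T;W_0^{1,2}(D))$ be solenoidal and agree on each body with its velocity. Assume that $\cL_\e(\phi)=0$ for all solenoidal $\phi\in C_c^\infty([0,T)\times D;\R^3)$ vanishing near the bodies. Assume also that \eqref{EI} holds without the terms containing $\gamma$, that $\vm_{\e,0}\to\vu_0$ in $L^2(D)$, and that $e_\e\to e<\infty$. Then, along a subsequence,
\[
\vu_\e\to\vu\text{ in }L^2((0,T)\times D),\qquad\vu_\e\weak\vu\text{ in }L^2(0,T;W_0^{1,2}(D)).
\]
The limit $\vu$ is a weak solution of the incompressible Navier--Stokes equations in $(0,T)\times D$ with initial velocity $\vu_0$, and it satisfies the energy inequality with supply $e$.
\end{theorem}

\begin{proof}
The bounds \eqref{bds}, \eqref{V}, and \eqref{Lbound} hold with $\gamma=\infty$, $q=\frac32$, and $q_*=\frac65$. For $\alpha>3$, both $\Lambda_2$ and $\Lambda_{3/2}$ are bounded by positive powers of $\e$. If $\phi_\e$ is admissible and solenoidal, then $R\phi_\e$ and its mollifications are solenoidal. So case (A) of the proof of Lemma~\ref{lem:Pi} gives $\cL_\e(\phi_\e)\to0$.

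As in Section~\ref{sec:Conv}, the functions $\int_D\rho_\e\vu_\e\cdot\varphi\dd x$ are precompact in $L^2(0,T)$ for every solenoidal $\varphi\in C_c^\infty(D;\R^3)$. Moreover,
\[
\|(1-\rho_\e)\vu_\e\|_{L^2L^2}\lesssim(Nr^3)^{1/3}\to0,
\]
so the same is true for $\int_D\vu_\e\cdot\varphi\dd x$. By Rellich's theorem, for each $\vartheta>0$ there are finitely many such $\varphi_j$ with
\[
\|\mathbf v\|_2\le\vartheta\|\nabla\mathbf v\|_2+\sum_j\Big|\int_D\mathbf v\cdot\varphi_j\dd x\Big|
\]
for all solenoidal $\mathbf v\in W_0^{1,2}(D)$. Hence $\vu_\e$ is precompact in $L^2L^2$. We can now pass to the limit in $\cL_\e(\phi)$ and in the energy inequality.
\end{proof}

\section{Concluding remarks: optimality}\label{sec:Concl}

Theorem~\ref{thm2} fails for $\alpha=3$, since fixed holes then produce a Brinkman term \cite{FNN}. The same endpoint is excluded in the compressible case.

\begin{prop}
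For $\alpha=3$ and any $\gamma>\frac32$, the conclusion of Theorem~\ref{thm1} fails for a suitable force and fixed holes.
\end{prop}

\begin{proof}
Fix a ball $B\Subset D$, and let the holes be the closed balls of radius $\e^3$ centered at the points of $\e\Z^3\cap B$. Choose a solenoidal $\varphi\in C_c^\infty(D;\R^3)$ that equals the unit vector $\mathbf e_1$ near $\overline B$. The pair $(1,t\varphi)$ is a smooth solution in $D$ for the force
\[
\vf=\varphi+t^2\varphi\cdot\nabla\varphi-\mu t\Delta\varphi.
\]
Take solutions $(\rho_\e,\vu_\e)$ with $\rho_{\e,0}=\one_{D_\e}$, $\vm_{\e,0}=0$, and $e_\e=0$, and suppose that the conclusion of Theorem~\ref{thm1} holds. By \cite{FJN}, a finite energy weak solution coincides with a smooth solution that has the same data and a positive density. So the limit is $(1,t\varphi)$.

This solution satisfies the energy equality. Comparing it with \eqref{EI} and using lower semicontinuity of the energy, we see that $\mathbf w_\e=t\varphi-\vu_\e$ tends to zero strongly in $L^2(0,\tau;W_0^{1,2}(D))$ for every $\tau<T$. On the other hand, $\mathbf w_\e=t\mathbf e_1$ on each hole. The Sobolev--Poincar\'e inequality in the cube $Q$ of side $\e$ around a hole gives
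\[
t^2\e^3\lesssim\int_Q|\nabla\mathbf w_\e|^2+|\mathbf w_\e|^2\dd x.
\]
Summing over the holes yields $t^2\lesssim\|\mathbf w_\e(t)\|_{W^{1,2}(D)}^2$, a contradiction.
\end{proof}

Thus the range of $\alpha$ in case (A) is optimal for $\gamma\ge6$. We do not claim that \eqref{condA} is optimal for $\gamma<6$, nor that \eqref{condB} is optimal for free bodies. For $\gamma=\frac53$, condition \eqref{condB} reads $\alpha>16$.

In \cite[Section~7]{OP}, the bound $\gamma>3$ is traced to the convective term and to the dimension of the space. Case (B) shows that this bound disappears when the bodies can follow the flow. The test function then has to be corrected only by an amount of order $Nr$, rather than of order one. Our method does not treat fixed or arbitrarily heavy bodies for $\gamma\le3$. It also needs the lower bound \eqref{volume} for moving bodies, which enters only through \eqref{V}.

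\end{document}
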